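\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\upO}{O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\lmod}{\ell^{\rm mod}_{\lambda,\nu,s}}
\newcommand{\lsph}{\ell^{\circ}_{\lambda,\nu}(s)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An elementary evaluation of model Rankin--Selberg periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

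\begin{document}

\begin{abstract}
Frahm and Su attached explicit invariant forms to spherical principal series of $\GL(n,\RR)\times\GL(m,\RR)$. For four pairs $(n,m)$ with $n\leq3$ they showed that the value at the spherical vectors has, up to a constant, the modulus of the archimedean Rankin--Selberg factor, and they conjectured this in general. We prove it for all $1\leq m\leq n$ by an induction on $m$ whose only step is the Fourier transform of $|x|^{-z}$. A second, independent induction with Gaussian matrices gives the values explicitly for $m=n$, $n-1$ and $n-2$.
\end{abstract}

\maketitle

\section*{Introduction}

Unfolding the Rankin--Selberg period of two Maass forms on $\GL(n)$ and $\GL(m)$ produces their $L$-function times an archimedean factor $G_{\lambda,\nu}(s)$. This factor is an integral of two Whittaker functions with Langlands parameters $\lambda$ and $\nu$. With a view to the method of Bernstein--Reznikov \cite{BR04}, Frahm and Su \cite{FS22} constructed a model for the period: a meromorphic family of invariant forms $\lmod$ on principal series, given by explicit kernels. Let $\lsph$ denote its value at the spherical vectors. They conjectured that $|\lsph|$ is a constant multiple of $|G_{\lambda,\nu}(s)|$ when $\lambda$ and $\nu$ are purely imaginary and $\Re s=\frac12$, and they proved this for $(n,m)=(2,2)$, $(2,1)$, $(3,2)$ and $(3,1)$. Each case is a separate calculation with special functions, reaching ${}_4F_3$ and Meijer's $G$-function for $n=3$. The outcome is then compared with formulas for $G_{\lambda,\nu}(s)$ due to Stade \cite{Sta01,Sta02} and Ishii--Stade \cite{IS13}.

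Later, Li--Liu--Su--Sun \cite{LLSS23} used Godement sections to show that for $m=n$ and $m=n-1$ the Rankin--Selberg integral differs from an integral over an open orbit by a product of Tate gamma factors (see \cite{LSS21} for $m=1$). Their theorem holds for all vectors and over every local field. Ditlevsen--Frahm \cite{DF24} deduced the conjecture for $m=n-1$ by identifying the model period with the open orbit integral and inserting the known formula for $G_{\lambda,\nu}(s)$. The same two inputs give the spherical value in \cite{BLYZ26}. We have not found the cases $2\leq m\leq n-2$ in the literature.

In this paper we argue directly with the kernels and use none of the results above. We obtain:
\begin{itemize}
\item The meromorphic family $\lmod$, without resolution of singularities (see Proposition~\ref{prop:Family}).
\item The conjecture for all $1\leq m\leq n$, as a consequence of the identity
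$$ \lsph=C_{n,m}\prod_{i,j}\frac{\Gamma_\RR(1-s-\lambda_i-\nu_j)}{\Gamma_\RR(s+\lambda_i+\nu_j)}\cdot G_{\lambda,\nu}(s). $$
Here $\Gamma_\RR(z)=\pi^{-z/2}\Gamma(\frac z2)$, and the product is over $i+j>n$ if $m<n$ and over $i+j>n+1$ if $m=n$ (see Theorem~\ref{thm:Main}).
\item Explicit formulas for $\lsph$ when $m\geq n-2$ (see Theorem~\ref{thm:Values}).
\end{itemize}

For $(n,m)=(2,1)$ the model period is the Mellin transform of a function on $\RR$, and $G_{\lambda,\nu}(s)$ is the Mellin transform of its Fourier transform. The identity is then Tate's local functional equation. Our point is that the general case is hardly different. On unipotent matrices the kernel is a character times powers of the entries of a single column. A Fourier transform in this column turns the kernel for $m$ into a translate of the kernel for $m-1$, and the kernel for $m=0$ gives Jacquet's integral. The explicit formulas have an equally simple source. The minors in the kernel form a chain, and against a Gaussian measure the last one can be removed by Gram--Schmidt orthogonalization.

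Some of the ideas are borrowed. The shape of the identity is that of \cite{LLSS23}, and inductions that alternate between $\GL(m)\times\GL(m)$ and $\GL(m)\times\GL(m-1)$ occur there and in Jacquet's work \cite{Jac09}. The meromorphic continuation is Bernstein's argument \cite{Ber72}. Orthogonalizing a Gaussian matrix is Bartlett's decomposition \cite{Bar34}, a standard way to compute moments of nested principal minors (see \cite{GOR24}).

\subsection*{Structure of the paper} Section~\ref{sec:Whittaker} states the classical facts that we use and defines $G_{\lambda,\nu}(s)$. Section~\ref{sec:Model} introduces the model periods and states the main theorem, which is proved in Section~\ref{sec:Matching}. Section~\ref{sec:Values} contains the explicit formulas and does not depend on Section~\ref{sec:Matching}. Two elementary integral formulas are proved in Appendix~\ref{app:Formulas}.

\section{Whittaker functions and archimedean factors}\label{sec:Whittaker}

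We fix notation and check that the integral defining $G_{\lambda,\nu}(s)$ converges near the unitary parameters. Throughout, $n\geq2$, and our $m$ is the $n'$ of \cite{FS22}.

\subsection{Principal series representations}

Let $G_n=\GL(n,\RR)$, with $G_m\subseteq G_n$ in the upper left corner. Denote by $B_n$, $\overline B_n$, $N_n$ and $A_n$ the subgroups of upper triangular, lower triangular, unipotent upper triangular and positive diagonal matrices. Let $U_m\subseteq N_n$ consist of the matrices whose upper left $m\times m$ block is the identity. Then $G_m$ normalizes $U_m$ and $N_n=N_mU_m$. We use Lebesgue measure on unipotent groups, $da=\prod_kda_k/a_k$ on $A_n$, and invariant probability measures on $\upO(n)$ and $S^{n-1}$. Further, $w_n$ is the antidiagonal permutation matrix, $e_1,e_2,\ldots$ are the standard row vectors, $E_{i,j}$ are the matrix units, and $\rho_n=(\frac{n-1}2,\ldots,\frac{1-n}2)$. For triangular $b$ we put $b^\alpha=\prod_k|b_{kk}|^{\alpha_k}$.

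For $\lambda\in\CC^n$ the group $G_n$ acts by $(hv)(g)=v(gh)$ on
$$ I_\lambda=\{v\in C^\infty(G_n):v(bg)=b^{\lambda+\rho_n}v(g)\ \forall\,b\in B_n\}. $$
Let $\phi_\lambda\in I_\lambda$ be the vector equal to $1$ on $\upO(n)$. For the first of our two representations it is convenient to replace $v(g)$ by $v(w_ng)$. This identifies $I_\lambda$ with
$$ V_\lambda=\{v\in C^\infty(G_n):v(\bar bg)=\bar b^{\mu-\rho_n}v(g)\ \forall\,\bar b\in\overline B_n\},\qquad \mu=(\lambda_n,\ldots,\lambda_1), $$
and $\phi_\lambda$ with $v_0(g)=\phi_\lambda(w_ng)$. We call $\lambda$ \emph{dominant} if $\Re\lambda_1>\cdots>\Re\lambda_n$.

We need two textbook formulas (see \cite[Chapters V and VII]{Kna01}). First, if $F(\bar bg)=\bar b^{-2\rho_n}F(g)$ for all $\bar b\in\overline B_n$, then
\begin{equation}\label{eq:Flag}
 \int_{\upO(n)}F(g)\,dg=c_n\int_{N_n}F(uh)\,du\qquad\forall\,h\in G_n,\qquad c_n=\prod_{k=1}^n\Gamma_\RR(k),
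\end{equation}
and one side converges absolutely if the other does. In particular, both sides are invariant under right translation of $F$. Second, for dominant $\lambda$ we have the absolutely convergent Gindikin--Karpelevich integral
\begin{equation}\label{eq:GK}
 \int_{N_n}v_0(ua)\,du=a^{\mu+\rho_n}\prod_{i<j}\frac{\Gamma_\RR(\lambda_i-\lambda_j)}{\Gamma_\RR(1+\lambda_i-\lambda_j)}\qquad(a\in A_n).
\end{equation}
(The case $\lambda=\rho_n$ gives the value of $c_n$.) Since $\overline B_n\backslash G_n$ is compact, each $v\in V_\lambda$ is bounded by a multiple of any given right translate of $|v_0|$. For dominant $\lambda$ it is therefore integrable over $N_n$ and, by Fubini's theorem, over every $U_m$.

\subsection{Whittaker functions}

Let $\ee(x)=e^{2\pi\sqrt{-1}x}$ and $\psi(u)=\ee(u_{1,2}+\cdots+u_{n-1,n})$. For dominant $\lambda$ put
$$ W_\lambda(g)=\int_{N_n}v_0(ug)\overline{\psi(u)}\,du,\qquad\Delta(\lambda)=\prod_{i<j}\Gamma_\RR(1+\lambda_i-\lambda_j). $$
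By a theorem of Jacquet, $\Delta(\lambda)W_\lambda(g)$ extends to an entire symmetric function of $\lambda$ (see \cite{Jac67} or \cite[Chapter 5.9]{Gol06}). Conjugation by $\diag(1,-1,1,\ldots)$ shows that $W_\lambda|_{A_n}$ does not change if $\psi$ is replaced by $\overline\psi$. Write $\|a\|=\prod_k\max(a_k,a_k^{-1})$. The following estimate is of a well-known type.

\begin{lemma}\label{lem:Bound}
For every $L\geq0$ we have, locally uniformly in the region $\max_i|\Re\lambda_i|<\frac16$,
$$ |W_\lambda(a)|\leq C\,a^{\rho_n}\|a\|^{1/6}\prod_{k=1}^{n-1}(1+a_k/a_{k+1})^{-L}\qquad(a\in A_n). $$
\end{lemma}

\begin{proof}
Let $\lambda$ be dominant. Differentiating $v_0$ from the right by $E_{k,k+1}$ multiplies the integral $W_\lambda(a)$ by $2\pi\sqrt{-1}\,a_k/a_{k+1}$. Each iterated derivative of $v_0$ is at most $C|v_0|$, with $C$ locally bounded in $\lambda\in\CC^n$. Hence \eqref{eq:GK} gives the estimate with the additional factor $\prod_{i<j}|\Re(\lambda_i-\lambda_j)|^{-1}$. By Jacquet's theorem this weaker estimate holds for every ordering of the $\Re\lambda_i$. The logarithm of the additional factor is locally integrable, and $\log|W_\lambda(a)|$ is subharmonic in $\lambda$. Averaging over a small ball therefore removes the factor.
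\end{proof}

\subsection{The factor $G_{\lambda,\nu}(s)$}

Let $1\leq m\leq n$, $\lambda\in\CC^n$, $\nu\in\CC^m$ and $s\in\CC$. If $m=n$ we assume, as in \cite{FS22}, that $\sum_i\lambda_i+\sum_j\nu_j=0$. The archimedean factor is
$$ G_{\lambda,\nu}(s)=\int W_\lambda(a)W_\nu(a)(\det a)^{s-\frac{n-m}2}a^{-2\rho_m}\,da, $$
where the integral is over $A_m$ if $m<n$ and over $A_{n-1}$ if $m=n$. Put
$$ z_{i,j}=s+\mu_i+\nu_j,\qquad\Omega=\big\{(\lambda,\nu,s):|\Re\lambda_i|,\,|\Re\nu_j|,\,|\Re s-\tfrac12|<\tfrac16\ \forall\,i,j\big\}, $$
so that $0<\Re z_{i,j}<1$ on $\Omega$. With $a_{m+1}=1$ and $t_k=a_k/a_{k+1}$ we have $\det a=\prod_kt_k^k$ and $\|a\|\leq\prod_k\max(t_k,t_k^{-1})^k$. Thus
\begin{equation}\label{eq:Majorant}
 \int_{A_m}\|a\|^{1/3}(\det a)^{\Re s}\prod_{k=1}^m(1+t_k)^{-L}\,da<\infty\qquad(\tfrac13<\Re s<\tfrac23,\ L\geq m).
\end{equation}
By Lemma~\ref{lem:Bound} and \eqref{eq:Majorant}, the latter used on $A_{n-1}$ if $m=n$, the integral $G_{\lambda,\nu}(s)$ converges absolutely and is holomorphic on $\Omega$.

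\section{Model Rankin--Selberg periods}\label{sec:Model}

In this section we write the kernels of \cite{FS22} in the realization $V_\lambda$, continue the invariant forms meromorphically and state the main theorem.

\subsection{The kernels}

Let $g[j_1,\ldots,j_k]$ denote the minor of a matrix $g$ in the rows $1,\ldots,k$ and the columns $j_1,\ldots,j_k$, and put $\Phi_k(g)=g[1,\ldots,k]$.

\subsubsection{The case $m=n$}

For a row vector $\eta\in\RR^n$ let $\Theta_k(g,\eta)$ be the minor $\Phi_k(g)$ with the $k$-th row of $g$ replaced by $\eta$. For arbitrary $\mu$, $\nu$ and $s$ define
$$ K^\nu_{n,n}(g,\eta)=|\det g|^{\frac{n-1}2-\mu_n}\prod_{k=1}^n|\Theta_k(g,\eta)|^{z_{k,k}-1}\prod_{k=1}^{n-1}|\Phi_k(g)|^{-z_{k,k+1}}. $$
Adding up the exponents of the minors that contain a given row or column, we find
\begin{equation}\label{eq:Equiv1}
 K^\nu_{n,n}(\bar bgb,\eta b)=\bar b^{-\mu-\rho_n}\,b^{\nu-\rho_n}|\det b|^{s-1}K^\nu_{n,n}(g,\eta)\qquad(\bar b\in\overline B_n,\ b\in B_n).
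\end{equation}
Under our assumption on $\lambda$ and $\nu$ the kernel is homogeneous of degree $ns-n$ in $\eta$. We realize the degenerate principal series $L_{s-\frac12}$ on the smooth even functions $f$ on $\RR^n\setminus\{0\}$ that are homogeneous of degree $-ns$. The action is $(gf)(\eta)=|\det g|^sf(\eta g)$ and the spherical vector is $|\eta|^{-ns}$. The model period on $V_\lambda\widehat\otimes I_\nu\widehat\otimes L_{s-\frac12}$ is
$$ \lmod(v\otimes v'\otimes f)=\int_{\upO(n)\times\upO(n)\times S^{n-1}}K^\nu_{n,n}(gh^{-1},\eta h^{-1})v(g)v'(h)f(\eta)\,d(g,h,\eta). $$
This is the form of \cite[Proposition 3.2]{FS22}. Indeed, for orthogonal $g_1,g_2,g_3$ and $(g,h,\eta)=(w_ng_1,g_2,e_ng_3)$, the determinant called $\Phi_{n+1-k}(g_1g_3^{-1},g_2g_3^{-1})$ there is $\pm\Theta_k(gh^{-1},\eta h^{-1})$.

\subsubsection{The case $m<n$}

Let $\Psi_k(g)=g[1,\ldots,k-1,m+1]$ and $\Xi_k(g)=g[1,\ldots,k-1,k+1]$. Allowing also $m=0$, define
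$$ K^\nu_{n,m}=|\det|^{\frac{n-1}2-\mu_n}\prod_{k=1}^m|\Psi_k|^{-z_{k,k}}|\Phi_k|^{z_{k+1,k}-1}\prod_{k=m+1}^{n-1}|\Phi_k|^{\mu_{k+1}-\mu_k-1}\,\ee\Big(-\frac{\Xi_k}{\Phi_k}\Big). $$
The group $H=G_mU_{m+1}$ has the character $\chi_s(hy)=|\det h|^{s-\frac{n-m}2}\overline{\psi(y)}$, and it acts on $I_\nu$ through $G_m$. As before, and since $\Xi_k(gy)=\Xi_k(g)+y_{k,k+1}\Phi_k(g)$, we have
\begin{equation}\label{eq:Equiv2}
 K^\nu_{n,m}(\bar bgby)=\bar b^{-\mu-\rho_n}\,b^{\nu-\rho_m}\chi_s(by)K^\nu_{n,m}(g)\qquad(\bar b\in\overline B_n,\ b\in B_m,\ y\in U_{m+1}).
\end{equation}
The model period on $V_\lambda\widehat\otimes I_\nu$, which is the form of \cite[Proposition 3.3]{FS22}, is
$$ \lmod(v\otimes v')=\int_{\upO(n)\times\upO(m)}K^\nu_{n,m}(gh^{-1})v(g)v'(h)\,d(g,h). $$

\subsection{Meromorphic continuation}

Write $\widetilde K$ for either kernel with the power of $|\det g|$ omitted. The exponents in $\widetilde K$ are independent affine functions of $(\lambda,\nu,s)$. The integrals above converge when these exponents have positive real part.

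\begin{proposition}\label{prop:Family}
The forms $\lmod$ extend meromorphically to all parameters. They belong to $\Hom_{G_n}(V_\lambda\widehat\otimes I_\nu\widehat\otimes L_{s-\frac12},\CC)$ if $m=n$ and to $\Hom_H(V_\lambda\widehat\otimes I_\nu\otimes\chi_s,\CC)$ if $m<n$.
\end{proposition}

\begin{proof}
It suffices to check invariance in the range of convergence. Multiply the integrand by $|\det h|^{s-1}$ if $m=n$ and by $\chi_s(h)$ if $m<n$, which does not change the integral. By \eqref{eq:Equiv1} and \eqref{eq:Equiv2} it then transforms by $\bar b^{-2\rho_n}$ in $g$ and by $b^{2\rho_m}$ in $h$, and for $m=n$ it has degree $-n$ in $\eta$. So right translations in $g$ and $h$ preserve the integral by \eqref{eq:Flag}, while $\eta\mapsto\eta x$ multiplies it by $|\det x|^{-1}$. Translating all variables at once gives invariance under $G_m$. Translating $g$ alone and using \eqref{eq:Equiv2} gives invariance under $U_{m+1}$.

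The function $\widetilde K$ has the form $F_t=\prod_j|P_j|^{t_j}\ee(Q/P)$ with real polynomials $P_j,Q$ on some $\RR^d$ and $P=\prod_jP_j^2$. We use Bernstein's theorem (see \cite{Ber72} or \cite[Chapter 10]{Cou95}): over a field of characteristic zero, a module for the Weyl algebra in $d$ variables has finite length if it is an increasing union of subspaces $M_k$ with $x_iM_k+\partial_iM_k\subseteq M_{k+1}$ and $\dim M_k=O(k^d)$. It applies to $\CC(t)[x,P^{-1}]F_t$, with $M_k=\{qP^{-2k}F_t:\deg q\leq Ck\}$ and $C$ large. Hence the descending chain of submodules generated by the $P^kF_t$ stabilizes. After a shift of $t$ this gives
$$ \beta(t)F_t=D(t)F_{t+(2,\ldots,2)} $$
with a polynomial $\beta\neq0$ and a differential operator $D(t)$ whose coefficients are polynomial in $(x,t)$. For large $\Re t_j$ the function $F_t$, extended by zero to $\{P=0\}$, has as many continuous derivatives as we wish. So the identity holds for distributions and continues $F_t$ meromorphically. Finally, by homogeneity the integrals over $\upO(n)$ and $S^{n-1}$ equal integrals over $G_n$ and $\RR^n\setminus\{0\}$ with fixed smooth cutoffs of compact support.
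\end{proof}

By H\"older's inequality, the parameters for which the defining integral converges absolutely form a convex set. On its interior the integral is holomorphic, so it agrees there with the continuation.

\subsection{The main theorem}

Recall that $\lsph$ is the value of $\lmod$ at the spherical vectors. Let $\gamma(z)=\Gamma_\RR(1-z)/\Gamma_\RR(z)$ and put
\begin{align*}
 \gamma_{\lambda,\nu}(s)&=\prod_{1\leq i<j\leq n}\gamma(z_{i,j}), & C_{n,n}&=2^{n-1}\Gamma_\RR(n)c_n && \text{if }m=n,\\
 \gamma_{\lambda,\nu}(s)&=\prod_{1\leq i\leq j\leq m}\gamma(z_{i,j}), & C_{n,m}&=2^mc_n && \text{if }m<n.
\end{align*}

\begin{theorem}\label{thm:Main}
For all $1\leq m\leq n$ the function $\lsph$ is holomorphic on $\Omega$, and there
$$ \lsph=C_{n,m}\,\gamma_{\lambda,\nu}(s)\,G_{\lambda,\nu}(s). $$
In particular, $|\lsph|=C_{n,m}|G_{\lambda,\nu}(s)|$ if $\lambda$ and $\nu$ are purely imaginary and $\Re s=\frac12$.
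\end{theorem}

The last assertion is \cite[Conjecture 3.6]{FS22}. It follows from the identity because $|\gamma(z)|=1$ for $\Re z=\frac12$.

\section{Matching of the model periods}\label{sec:Matching}

We prove Theorem~\ref{thm:Main}. The right hand side is holomorphic on the convex set $\Omega$ and the left hand side is meromorphic. We may therefore assume throughout this section that $(\lambda,\nu,s)\in\Omega$ with $\lambda$ and $\nu$ dominant. For $v\in V_\lambda$ put
\begin{align*}
 T_n^\nu(v)&=\int_{\RR^n}\int_{N_n}K^\nu_{n,n}(u,\eta)v(u)e^{-\pi|\eta|^2}\,du\,d\eta,\\
 T_m^\nu(v)&=\int_{N_n}K^\nu_{n,m}(u)v(u)\,du\qquad(0\leq m<n).
\end{align*}
On $N_n$ the kernels reduce to
\begin{equation}\label{eq:OnN}
 K^\nu_{n,n}(u,\eta)=\prod_{k=1}^n|(\eta u^{-1})_k|^{z_{k,k}-1},\qquad K^\nu_{n,m}(u)=\prod_{k=1}^m|u_{k,m+1}|^{-z_{k,k}}\prod_{k=m+1}^{n-1}\ee(-u_{k,k+1}).
\end{equation}
In particular $T_0(gv_0)=W_\lambda(g)$.

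\subsection{Passing from $m$ to $m-1$}

Let $\nu'=(\nu_2,\ldots,\nu_m)$. For $\eta\in\RR^m$ with $\eta_1\neq0$ let $r_\eta\in G_m$ be the matrix with rows $e_2,\ldots,e_m,\eta$. Kernels on $G_m$ are formed with the parameter $(\mu_1,\ldots,\mu_m)$.

\begin{lemma}\label{lem:Kernel}
For $g\in G_m$ we have $K^\nu_{m,m}(gr_\eta,\eta)=|\eta_1|^{\nu_1+s-\frac{m+1}2}K^{\nu'}_{m,m-1}(g)$.
\end{lemma}

\begin{proof}
If $b\in B_m$ has rows $\eta,e_2,\ldots,e_m$, then $(r_\eta,\eta)=(r_{e_1}b,e_1b)$. By \eqref{eq:Equiv1} we may thus assume $\eta=e_1$. Right multiplication by $r_{e_1}$ moves the last column to the front. Hence $\Theta_k(gr_{e_1},e_1)=\pm\Phi_{k-1}(g)$, where $\Phi_0=1$, and $\Phi_k(gr_{e_1})=\pm g[1,\ldots,k-1,m]$. These are the minors in $K^{\nu'}_{m,m-1}(g)$, and the exponents agree.
\end{proof}

\begin{proposition}\label{prop:Step}
For $1\leq m\leq n$ and $v\in V_\lambda$ the integral $T^\nu_m(v)$ converges absolutely, and
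$$ T^\nu_m(v)=\int_{\RR^m}\omega(\eta)\,T^{\nu'}_{m-1}(r_\eta v)\,|\eta_1|^{\nu_1+s-\frac{n+1}2}\,d\eta,\qquad\omega(\eta)=\begin{cases}e^{-\pi|\eta|^2}&\text{if }m=n,\\ \prod_{k=1}^m\gamma(z_{k,k})&\text{if }m<n.\end{cases} $$
\end{proposition}

\begin{proof}
Let first $m<n$. For a column $x\in\RR^m$ put $y_x=1+\sum_kx_kE_{k,m+1}$, and write the elements of $N_n$ as $uyy_x$ with $u\in N_m$ and $y\in U_{m+1}$. By \eqref{eq:OnN},
$$ T^\nu_m(v)=\int_{N_m\times U_{m+1}}\overline{\psi(y)}\int_{\RR^m}v(uyy_x)\prod_{k=1}^m|(ux)_k|^{-z_{k,k}}\,dx\,d(u,y). $$
Differentiating $f(x)=v(uyy_x)$ amounts to replacing $v$ by another vector of $V_\lambda$, which is again integrable over $N_n$. So Lemma~\ref{lem:Tate} applies to $f$ for almost all $(u,y)$, and the bound given there is integrable in $(u,y)$. Therefore $T^\nu_m(v)$ converges absolutely and, by the first formula in \eqref{eq:OnN}, equals the absolutely convergent integral
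\begin{equation}\label{eq:Fourier}
 \int_{\RR^m}\omega(\eta)\int_{N_m}K^\nu_{m,m}(u,\eta)F_v(u,\eta)\,du\,d\eta.
\end{equation}
Here, for $g\in G_m$,
$$ F_v(g,\eta)=|\det g|^{\frac{n-m}2}\int_{U_{m+1}\times\RR^m}v(gyy_x)\overline{\psi(y)}\,\ee(-\eta x)\,d(y,x), $$
which is an integral over $U_m$. For $m=n$ put $F_v(g,\eta)=v(g)$. Then \eqref{eq:Fourier} is the definition of $T^\nu_n(v)$, and it converges absolutely by Lemma~\ref{lem:Tate} with $f$ the Gaussian.

In both cases $F_v(\bar bg,\eta)=\bar b^{(\mu_1,\ldots,\mu_m)-\rho_m}F_v(g,\eta)$ for $\bar b\in\overline B_m$. So \eqref{eq:Flag} allows us to replace $u$ by $ur_\eta$ in the inner integral of \eqref{eq:Fourier}. Conjugation by $r\in G_m$ sends $y_x$ to $y_{rx}$, fixes $\psi|_{U_{m+1}}$ and has Jacobian $|\det r|^{n-m}$ on $U_m$. As $e_mr_\eta=\eta$, this gives
$$ F_v(ur_\eta,\eta)=|\eta_1|^{-\frac{n-m}2}F_{r_\eta v}(u,e_m). $$
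By Lemma~\ref{lem:Kernel} the inner integral is therefore
$$ |\eta_1|^{\nu_1+s-\frac{n+1}2}\int_{N_m}K^{\nu'}_{m,m-1}(u)F_{r_\eta v}(u,e_m)\,du. $$
The last integral is $T^{\nu'}_{m-1}(r_\eta v)$, by \eqref{eq:OnN} and $N_n=N_mU_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}

Put $\varphi(h)=e^{-\pi|e_nh|^2}$ if $m=n$ and $\varphi=1$ otherwise. For $b'\in B_{m-1}$ we have $w_{m-1}b'r_\eta=w_mb$, where $b\in B_m$ has first row $\eta$ and lower right block $b'$. Applying Proposition~\ref{prop:Step} $m$ times thus gives
\begin{equation}\label{eq:Iterated}
 T^\nu_m(v_0)=\gamma_{\lambda,\nu}(s)\int_{B_m}(\varphi W_\lambda)(w_mb)\prod_{k=1}^m|b_{kk}|^{\nu_k+s-\frac{n+1}2}\,db,
\end{equation}
where $db$ is Lebesgue measure and the integration is carried out row by row.

By the Iwasawa decomposition, a Haar integral of right $\upO(m)$-invariant functions is
$$ \int_{G_m}F(h)\,dh=\int_{B_m}F(b)\prod_{k=1}^m|b_{kk}|^{k-m-1}\,db=2^m\int_{A_m}\int_{N_m}F(ua)a^{-2\rho_m}\,du\,da. $$
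The integral in \eqref{eq:Iterated} is of this form, with $F(h)=(\varphi W_\lambda)(w_mh)\phi_\nu(h)|\det h|^{s-\frac{n-m}2}$. After the substitution $h\mapsto w_mh$ it becomes
$$ 2^m\int_{A_m}\varphi(a)W_\lambda(a)\bigg(\int_{N_m}\phi_\nu(w_mua)\psi(u)\,du\bigg)(\det a)^{s-\frac{n-m}2}a^{-2\rho_m}\,da. $$
This double integral converges absolutely by \eqref{eq:GK}, Lemma~\ref{lem:Bound} and \eqref{eq:Majorant}, which justifies the rearrangement. The inner integral is $W_\nu(a)$.

If $m<n$, we obtain $T^\nu_m(v_0)=2^m\gamma_{\lambda,\nu}(s)G_{\lambda,\nu}(s)$, and $\lsph=c_nT^\nu_m(v_0)$ by \eqref{eq:Flag}. If $m=n$, the center contributes $\int_0^\infty t^{ns-1}e^{-\pi t^2}dt=\frac12\Gamma_\RR(ns)$. Using \eqref{eq:Flag} and polar coordinates in $\eta$, we then have
$$ T^\nu_n(v_0)=2^{n-1}\Gamma_\RR(ns)\gamma_{\lambda,\nu}(s)G_{\lambda,\nu}(s),\qquad\lsph=\frac{c_n\Gamma_\RR(n)}{\Gamma_\RR(ns)}T^\nu_n(v_0). $$
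This proves the theorem in both cases.\qed

\section{Special values of model periods}\label{sec:Values}

In this section we compute $\lsph$ for $m\geq n-2$ from a single Gaussian integral. We write $\EE$ for integration against the probability measure $\prod e^{-\pi x_{ij}^2}dx_{ij}$ in all matrix entries that occur.

\subsection{A Gaussian integral}

Let $x$ be a matrix with rows $1,2,\ldots$ and columns $0,1,2,\ldots$, and consider the chain of minors
$$ D_{2k-1}=x[0,\ldots,k-1],\qquad D_{2k}=x[1,\ldots,k]. $$

\begin{lemma}\label{lem:Chain}
For $\Re\kappa_0\leq\cdots\leq\Re\kappa_r$ we have, with absolute convergence,
$$ \EE\prod_{j=1}^r|D_j|^{\kappa_j-\kappa_{j-1}-\frac12}=\prod_{\substack{0\leq p<q\leq r\\q-p\text{ odd}}}\Gamma_\RR(\tfrac12+\kappa_q-\kappa_p)\prod_{\substack{0\leq p<q<r\\q-p\text{ even}}}\Gamma_\RR(1+\kappa_q-\kappa_p)^{-1}. $$
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. The minor $D_r$ is the determinant of a $k\times k$ block. View the product $F$ of the first $r-1$ factors as a function of this block. If $r$ is odd, then $F$ transforms by a character $\bar b^\alpha$ under left multiplication by $\overline B_k$. If $r$ is even, it transforms by a character $b^\alpha$ under right multiplication by $B_k$. The $i$-th row, respectively column, of the block occurs in $D_j$ exactly when $j>p$, where $p=r-1-2(k-i)$. Hence $\alpha_i=\kappa_{r-1}-\kappa_p-(k-i)$.

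The factor $|D_r|^{\kappa_r-\kappa_{r-1}-\frac12}$ adds its exponent to each $\alpha_i$ and equals $1$ on $\upO(k)$. By Lemma~\ref{lem:Bartlett}, inserting it preserves absolute convergence and multiplies the integral by
$$ \prod_{\substack{0\leq p<r\\r-p\text{ odd}}}\frac{\Gamma_\RR(\frac12+\kappa_r-\kappa_p)}{\Gamma_\RR(1+\kappa_{r-1}-\kappa_p)}. $$
Since $\Gamma_\RR(1)=1$, the formula follows.
\end{proof}

\subsection{Evaluation of the model periods}

\begin{theorem}\label{thm:Values}
As meromorphic functions,
$$ \lsph=c_n\gamma_{\lambda,\nu}(s)\frac{\prod_{i=1}^n\prod_{j=1}^m\Gamma_\RR(s+\lambda_i+\nu_j)}{\Delta(\lambda)\Delta(\nu)}\cdot J, $$
where $J=\Gamma_\RR(n)/\Gamma_\RR(ns)$ for $m=n$, $J=1$ for $m=n-1$, and
$$ J=\frac1{4\pi\sqrt{-1}}\int\frac{\prod_{i=1}^n\Gamma_\RR(z-\lambda_i)}{\prod_{j=1}^{n-2}\Gamma_\RR(s+z+\nu_j)}\,dz $$
for $m=n-2$. The contour is an upward vertical line to the right of all $\lambda_i$.
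\end{theorem}

\begin{proof}
The last integral is entire in the parameters by Stirling's formula. So we may assume that the exponents in $\widetilde K$ have positive real part. The sequences $\Re\kappa_j$ below are then nondecreasing. Lemma~\ref{lem:Bartlett} applies to $\widetilde K$ with $\alpha_i=\mu_n-\mu_i-(n-i)$ and gives, for $m<n$,
\begin{equation}\label{eq:ToGauss}
 \lsph=c_n\prod_{i=1}^{n-1}\Gamma_\RR(1+\mu_n-\mu_i)^{-1}\cdot\EE\widetilde K.
\end{equation}
For $m=n$ the vector $\eta$ is Gaussian too, and the right hand side acquires the factor $\Gamma_\RR(n)/\Gamma_\RR(ns)$.

\emph{The case $m=n$.} Let $x$ have $\eta$ as its column $0$ and the $i$-th row of $g$ as its column $i$. Then $\Theta_k=\pm D_{2k-1}$ and $\Phi_k=D_{2k}$. So $\widetilde K$ is the integrand of Lemma~\ref{lem:Chain} for
$$ (\kappa_0,\ldots,\kappa_{2n-1})=(\tfrac12-s-\nu_1,\ \mu_1,\ \ldots,\ \tfrac12-s-\nu_n,\ \mu_n). $$
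The pairs with $q-p$ odd give $\Gamma_\RR(1-z_{i,j})$ for $i<j$ and $\Gamma_\RR(z_{i,j})$ for $i\geq j$. The pairs with $q-p$ even, together with the product in \eqref{eq:ToGauss}, give $\Delta(\lambda)^{-1}\Delta(\nu)^{-1}$.

\emph{The case $m=n-1$.} Renumber column $n$ of $g$ as column $0$. Then $\Psi_k=\pm D_{2k-1}$ and $\Phi_k=D_{2k}$, and we take
$$ (\kappa_0,\ldots,\kappa_{2n-2})=(\mu_1,\ \tfrac12-s-\nu_1,\ \ldots,\ \mu_{n-1},\ \tfrac12-s-\nu_{n-1},\ \mu_n). $$
The factors are as before, except that $\Gamma_\RR(1-z_{i,j})$ now occurs for $i\leq j$ and $\Gamma_\RR(z_{i,j})$ for $i>j$.

\emph{The case $m=n-2$.} Renumber the columns $n-1$ and $n$ as $0$ and $n-1$. Then in addition $\Phi_{n-1}=\pm D_{2n-3}$ and $\Xi_{n-1}=D_{2n-2}$. The quotient $R=\Xi_{n-1}/\Phi_{n-1}$ is a linear form in the last column, say of norm $\tau$, and this column occurs nowhere else in $\widetilde K$. The Gaussian integrals of $\ee(-R)$ and $|R|^{-t}$ over this column are $e^{-\pi\tau^2}$ and $\Gamma_\RR(1-t)\tau^{-t}$. By Mellin inversion, $e^{-\pi\tau^2}=\frac1{4\pi\sqrt{-1}}\int_{\Re t=1/2}\Gamma_\RR(t)\tau^{-t}\,dt$. Hence
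$$ \EE\widetilde K=\frac1{4\pi\sqrt{-1}}\int_{\Re t=\frac12}\frac{\Gamma_\RR(t)}{\Gamma_\RR(1-t)}\,\EE\widetilde K_t\,dt, $$
where $\widetilde K_t$ is $\widetilde K$ with $|R|^{-t}$ in place of $\ee(-R)$. This is the integrand of the previous case, with $\nu_{n-1}=1-s-z$ and $z=t+\mu_n$. Lemma~\ref{lem:Chain} applies because $\Re\kappa_{2n-3}=\Re\mu_n$. Together with the decay of $\Gamma_\RR(t)$, it also justifies the interchange of integrals. The factors involving $\nu_{n-1}$ are
$$ \Gamma_\RR(1-t)\prod_{i=1}^{n-1}\Gamma_\RR(z-\mu_i)\prod_{j=1}^{n-2}\Gamma_\RR(s+z+\nu_j)^{-1}, $$
and $\Gamma_\RR(t)=\Gamma_\RR(z-\mu_n)$. This gives $J$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:Values} covers the four evaluations in \cite{FS22}. A reader who takes the formulas of \cite{IS13,Sta01,Sta02} for $G_{\lambda,\nu}(s)$ as known, as is done there, obtains the conjecture for $m\geq n-2$ from this section alone. Conversely, comparing Theorems~\ref{thm:Main} and~\ref{thm:Values} reproves these formulas on $\Omega$, including the constants. For other proofs of Stade's formulas see \cite{GLO08,Hum20,OSZ14}.
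\end{remark}

\appendix

\section{Integral formulas}\label{app:Formulas}

\subsection{The Fourier transform of $|x|^{-z}$}

Let $\widehat f(\eta)=\int f(x)\ee(-\eta x)\,dx$. For $0<\Re z<1$ the tempered distribution $|x|^{-z}$ on $\RR$ has Fourier transform $\gamma(z)|\eta|^{z-1}$ (see \cite{Tat67}). We need this in triangular coordinates, with a uniform bound. Put $\calD=\prod_{k=1}^m(1-\partial_k^2)$.

\begin{lemma}\label{lem:Tate}
Let $0<\Re z_k<1$ and $u\in N_m$, and let $f\in C^\infty(\RR^m)$ be integrable along with all its derivatives. Then
$$ \int_{\RR^m}f(x)\prod_{k=1}^m|(ux)_k|^{-z_k}\,dx=\prod_{k=1}^m\gamma(z_k)\int_{\RR^m}\widehat f(\eta)\prod_{k=1}^m|(\eta u^{-1})_k|^{z_k-1}\,d\eta. $$
Both integrands have $L^1$-norm at most $C\|\calD f\|_1$, where $C$ does not depend on $u$ or $f$.
\end{lemma}

\begin{proof}
With $E(x)=\prod_k\frac12e^{-|x_k|}$ we have $f=E*\calD f$ and $|\widehat f(\eta)|\leq\|\calD f\|_1\prod_k(1+4\pi^2\eta_k^2)^{-1}$. For $0<\sigma<1$ and a function $h$ on $\RR$,
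$$ \int_\RR|h(t)|\,|t+c|^{-\sigma}\,dt\leq\|h\|_1+\tfrac2{1-\sigma}\|h\|_\infty\qquad\forall\,c\in\RR. $$
Since $u$ is unipotent triangular, we can apply this to $x_1,\ldots,x_m$ in turn for each translate of $E$, and to $\eta_m,\ldots,\eta_1$ in turn on the right. This proves the bounds. By a cutoff they reduce the identity to $f\in C_c^\infty(\RR^m)$, and the substitution $x\mapsto u^{-1}x$ reduces it to $u=1$. It is then the one-dimensional formula in each variable.
\end{proof}

\subsection{Bartlett's decomposition}

\begin{lemma}\label{lem:Bartlett}
Let $\Re\alpha_i+k+1-i>0$ for $1\leq i\leq k$. Let $F$ be a measurable function on $G_k$ such that $F(\bar bx)=\bar b^\alpha F(x)$ for all $\bar b\in\overline B_k$, or $F(xb)=b^\alpha F(x)$ for all $b\in B_k$. Then
$$ \EE F=\frac1{c_k}\prod_{i=1}^k\Gamma_\RR(\alpha_i+k+1-i)\int_{\upO(k)}F(g)\,dg, $$
and one side converges absolutely if the other does.
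\end{lemma}

\begin{proof}
By transposition it suffices to treat the first case. Orthogonalizing the rows gives $x=\bar bg$ with $g\in\upO(k)$ and $\bar b_{ii}>0$. The Gaussian measure is right $\upO(k)$-invariant, so $g$ is Haar distributed and independent of $\bar b$. Given the first $i-1$ rows, $\bar b_{ii}$ is the length of a Gaussian vector in their orthogonal complement, which has dimension $k+1-i$. Hence the $\bar b_{ii}$ are independent, and $\EE\,\bar b_{ii}^{\alpha_i}=\Gamma_\RR(\alpha_i+k+1-i)/\Gamma_\RR(k+1-i)$ by polar coordinates.
\end{proof}

\end{document}
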